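\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathabx,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\s}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fp}{\mathfrak p}
\newcommand{\p}{\partial}
\newcommand{\lsw}{\lambda_{\rm SW}}
\newcommand{\Lef}{\operatorname{Lef}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\HMto}{\widecheck{HM}}
\newcommand{\HMbar}{\overline{HM}}
\newcommand{\HMred}{HM^{\rm red}}
\newcommand{\Lcup}{L^{\rm cup}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
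\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem*{conj}{Conjecture}

\title[Monopole Lefschetz numbers and orientation reversal]{Monopole Lefschetz numbers and orientation reversal for a homology $S^1\times S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a spin rational homology $S^1\times S^3$. We express the Seiberg--Witten invariant $\lsw(X)$ as a regularized Lefschetz number on the monopole Floer homology of an arbitrary cross-section of $X$. Such a formula was previously known when the cross-section is a rational homology sphere. We use it to disprove the conjecture that $\lsw$ changes sign with the orientation: (1) every pair of integers of the same parity occurs as $(\lsw(X),\lsw(-X))$ for an integral homology $S^1\times S^3$; (2) for rational homology $S^1\times S^3$'s, the conjecture fails even if the infinite cyclic cover has the rational homology of $S^3$. We also calculate $\lsw$ for 3-torus bundles over the circle, including the Inoue surfaces $S_M$, and extend the Fr{\o}yshov invariant to a class of manifolds that need not have a homology sphere cross-section.
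\end{abstract}
\maketitle

\section{Introduction}
Mrowka, Ruberman, and Saveliev \cite{MRS} defined an invariant $\lsw(X)$ of a smooth homology $S^1\times S^3$ by correcting the count of monopoles with the index of an end-periodic Dirac operator. Its link to Floer theory is the splitting theorem of Lin, Ruberman, and Saveliev \cite{LRS1}, which requires that a generator of $H_3(X)$ be carried by a rational homology sphere. We remove this hypothesis, and use the resulting formula to disprove the orientation reversal conjecture stated in \cite{LRS2}.

Let $X$ be a smooth oriented spin rational homology $S^1\times S^3$, homology oriented by a generator of $H^1(X;\Z)$. A \emph{cross-section} is a connected 3-manifold $Y\subset X$ dual to this generator; one always exists. It inherits a spin structure $\s$, whose Rohlin invariant we denote by $\rho\in\Q/2\Z$. Cutting $X$ along $Y$ gives a cobordism $W$, with inclusions $i_-,i_+:Y\to W$ of the incoming and outgoing ends. By the Mayer--Vietoris sequence, the map $i_-^*-i_+^*:H^1(W;\Z)\to H^1(Y;\Z)$ is injective, and
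\[
G=\coker\,(i_-^*-i_+^*)
\]
is a subgroup of the finite group $H^2(X;\Z)$. Each character $\chi$ of $G$ defines a local system $\Gamma_\chi$ of complex lines and an endomorphism $W_*$ of $\HMto(Y,\s;\Gamma_\chi)$; see Section \ref{S:complex}. We grade Floer homology by $\deg={\rm gr}^{\Q}+b_1(Y)$, which takes values in $\Z-2\rho$, and set
\[
L_\chi(q)=\sum_k\,(-1)^{k+2\rho}\,\tr\big(W_*\mid \HMto_k(Y,\s;\Gamma_\chi)\big)\,q^k,\qquad 0<q<1.
\]

This sum is finite if $\chi\ne1$. For $\chi=1$ it has a pole at $q=1$, which we cancel by a series defined in terms of ordinary cohomology. Let $\iota_\mu$ be the contraction with the triple cup product of $Y$, and put
\[
HC_*(Y)=H\big(\Lambda^*H^1(Y;\C)\otimes\C[v],\ v\,\iota_\mu\big),\qquad \deg v=2.
\]
This is a truncation of the cup homology of Mark \cite{Mark}. The exterior algebra is the homology of the torus $\T(Y)=H^1(Y;\R)/H^1(Y;\Z)$. The restriction maps $r_\pm:\T(W)\to\T(Y)$ are maps between tori of equal dimension, which we orient so that $r_--r_+$ has positive degree. The endomorphism $\Phi=(r_+)_*\circ r_-^{\,!}$ of $\Lambda^*H^1(Y)$ then has supertrace $\str\Phi=|G|$, by the Lefschetz coincidence formula. It commutes with $\iota_\mu$ because the two ends of $W$ are homologous. Define
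\[
\Lcup(q)=\sum_k\,(-1)^k\,\tr\big(\Phi\mid HC_k(Y)\big)\,q^k
\]
and
\[
\Lef_1(W)=\lim_{q\to1}\big(L_1(q)-\Lcup(q)\big),\qquad \Lef_\chi(W)=L_\chi(1)\quad\text{for }\chi\ne1 .
\]
We will see that the limit exists for exactly one homology orientation of $W$. We use that one to fix the sign of $W_*$.

\begin{introthm}\label{T:A}
For any spin rational homology $S^1\times S^3$ and any cross-section,
\[
-\lsw(X)\;=\;\frac1{|G|}\;\sum_{\chi}\;\Lef_\chi(W),
\]
where $\chi$ runs over the characters of $G$. In particular, $\lsw(X)=-\Lef_1(W)$ if $X$ is an integral homology $S^1\times S^3$.
\end{introthm}

If $b_1(Y)=0$ then $G=0$ and $\Lcup(q)=1/(1-q^2)$, so that $\Lef_1(W)$ is the sum of the Fr{\o}yshov invariant $h(Y,\s)$ and the Lefschetz number on $\HMred(Y,\s)$. In this case Theorem \ref{T:A} is \cite[Theorem A]{LRS1}.

\subsection{Motivation}
The invariant $\lsw$ is a four-dimensional version of the Casson invariant: it reduces modulo 2 to $\rho$, and $\lsw(S^1\times\Sigma)=-\lambda(\Sigma)$ for an integral homology sphere $\Sigma$. It was expected to share a third property of the Casson invariant. Write $-X$ for $X$ with the opposite orientation and the same homology orientation.

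\begin{conj}[{\cite[Section 1.2]{LRS2}}]
Every spin rational homology $S^1\times S^3$ satisfies $\lsw(-X)=-\lsw(X)$.
\end{conj}

The conjecture grew out of the approach of Ruberman and Saveliev \cite{RS1} to the triangulation problem, later solved by Manolescu \cite{Man}. The case of mapping tori of rational homology spheres is treated in \cite{LRS2}. We show that in general the two invariants satisfy no relation beyond the congruence coming from the Rohlin invariant.

\begin{introthm}\label{T:B}
Let $a$ and $b$ be integers. There is an integral homology $S^1\times S^3$ with $\lsw(X)=a$ and $\lsw(-X)=b$ if and only if $a\equiv b\pmod 2$.
\end{introthm}

The counterexamples in Theorem \ref{T:B} have non-trivial Alexander polynomial. One might hope to save the conjecture by requiring that the infinite cyclic cover $\tilde X$ have the rational homology of $S^3$, as one does in defining the Furuta--Ohta invariant. This is not enough.

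\begin{introthm}\label{T:C}
For every odd prime $p$ there is an aspherical spin rational homology $S^1\times S^3$ with $H_1(X;\Z)=\Z\oplus\Z/p$ and $H_*(\tilde X;\Q)=H_*(S^3;\Q)$ such that
\[
\lsw(-X)=\lsw(X)=\pm2 .
\]
\end{introthm}

We do not settle the conjecture for manifolds with a rational homology sphere cross-section, or for manifolds satisfying both of the conditions
\begin{equation}\label{E:zz}
H_*(X;\Z)=H_*(S^1\times S^3;\Z),\qquad H_*(\tilde X;\Q)=H_*(S^3;\Q).
\end{equation}
The manifolds that arise from the triangulation problem belong to both classes.

\subsection{Applications}
The Inoue surfaces $S_M$ are 3-torus bundles over the circle. The problem of evaluating $\lsw$ on them was raised by Ruberman and Saveliev \cite{RS2}, and is solved by the following theorem.

\begin{introthm}\label{T:D}
Let $\tau\in SL(3,\Z)$ with $\det(1-\tau)\neq0$, and let $X=([0,1]\times T^3)/(0,y)\sim(1,\tau y)$, with either orientation and with the homology orientation given by the interval. Then $\lsw(X)=\sign\det(1-\tau)$ if the spin structure of $X$ restricts to the Lie group spin structure on $T^3$, and $\lsw(X)=0$ otherwise.
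\end{introthm}

When $\det(1-\tau)=\pm1$, these are the manifolds of Cappell and Shaneson \cite{CS}. That they violate the conjecture can also be seen directly: they have $\rho=1$, and the map $y\mapsto -y$ identifies $X$ with $-X$. No such parity argument applies in Theorem \ref{T:C}, where $\rho=0$.

Under the hypothesis \eqref{E:zz}, Theorem \ref{T:A} takes the same form as the theorem of \cite{LRS1}, whatever the cross-section.

\begin{introthm}\label{T:E}
Let $X$ satisfy \eqref{E:zz}. For any cross-section $Y$, there is a Fr{\o}yshov type correction term $h$, defined in Section \ref{S:h}, such that
\[
\lsw(X)+h\,=\,-\Lef\big(W_*:\HMred(Y,\s)\to\HMred(Y,\s)\big).
\]
It is independent of $Y$, and equals $h(Y,\s)$ when $Y$ is a rational homology sphere.
\end{introthm}

This extends the invariant $h(X)$ of Fr{\o}yshov \cite{F1}. A different extension, based on fully twisted Heegaard Floer homology, is due to Levine and Ruberman \cite{LR}, who observed that their invariant need not be odd under orientation reversal.

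Finally, Ma \cite{Ma1} calculated $\lsw$ for the mapping torus of the covering translation of any cyclic branched cover of a knot in an integral homology sphere. Substituting his answer into Theorem \ref{T:A} removes the rational homology sphere hypothesis from the main formula of \cite{LRS2}.

\begin{introcor}
Let $K$ be a knot in an integral homology sphere $\Sigma$, let $n\ge2$, and let $W$ be the mapping cylinder of the covering translation of the $n$-fold cyclic branched cover. Then
\[
\Lef_1(W)\,=\,n\cdot\lambda(\Sigma)+\frac18\,\sum_{m=1}^{n-1}\sign_{m/n}(K).
\]
\end{introcor}

\subsection{An outline of the proof}
Recall that $\lsw(X)=\#\M(X,\beta)-w(X,\beta)$. Here $\beta$ is a generic imaginary 1-form, $\M(X,\beta)$ is the Seiberg--Witten moduli space perturbed by $d^+\beta$, and
\[
w(X,\beta)=\ind_\C\,(D^++\beta)+\sign(Z)/8,
\]
with the index taken on $Z\cup W\cup W\cup\cdots$ for a spin manifold $Z$ with boundary $Y$. Neither term changes if a closed form is added to $\beta$.

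As in \cite{F1,LRS1}, we stretch the neck along $Y$. The new difficulty is the torus $\T(Y)$ of reducibles. It has to be perturbed by a Morse function, and this creates boundary-obstructed trajectories on $Y$ and many circles of reducibles on $X$. We deal with both by choosing a perturbation with no spectral flow between the reducible critical points. In Section \ref{S:floer} we show that the Floer complex is then triangular, and calculate the trace on its irreducible part. In Sections \ref{S:dirac} and \ref{S:count} we show that all the circles of reducibles lie in the same chamber, and identify that trace with $\#\M(X,\beta)$. Theorem \ref{T:A} follows in Section \ref{S:proof}. Section \ref{S:torus} treats the case $Y=T^3$, and Section \ref{S:apps} contains the proofs of the remaining theorems.

\section{Lefschetz numbers in monopole Floer homology}\label{S:floer}
We follow the notation of Kronheimer and Mrowka \cite{KM} and use complex coefficients. The words \emph{upstairs} and \emph{downstairs} refer to the blown-up and the ordinary configuration spaces.

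In this section, $W$ may be any connected spin cobordism from $(Y,\s)$ to itself with zero intersection form and $b_1(W)=b_1(Y)$. The group $G$ may then be infinite, in which case $W_*$ and $\Phi$ are defined up to sign. We allow all characters $\chi:G\to\C^*$. Let $W^*$ be $W$ with cylindrical ends attached.

\subsection{The Floer complex}\label{S:complex}
A gauge transformation $u:Y\to S^1$ has a class $[u]\in G$. Fix a representative of each critical orbit. A solution on $\R\times Y$ or $W^*$ with limits $u_-\fa_-$ and $u_+\fa_+$ has \emph{weight} $[u_+]-[u_-]\in G$. The weight is gauge invariant by the definition of $G$. Counting solutions of weight $g$ with the factor $\chi(g)$ defines the groups $\HMto(Y,\s;\Gamma_\chi)$ and the map $W_*$; see \cite[Sections 22.6 and 23.3]{KM}. If $W$ comes from $X$, a solution on $W^*$ from $\fa$ to itself closes up in the given spin$^c$ structure on $X$ exactly when its weight is zero, because $G$ injects into $H^2(X;\Z)$.

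Let $P$ be an invertible self-adjoint operator that differs from the spin Dirac operator $D_Y$ by an operator bounded on $L^2$. Attach a cylindrical end to $Z$, let $D^+_P$ be a Dirac operator equal to $\p_t+P$ on the end, and put
\[
n(P)=\ind_\C D_P^++\sign(Z)/8\ \in\ \rho+\Z .
\]
This number is independent of $Z$, and it changes by the spectral flow along a path of such operators. It is gauge invariant because $c_1(\s)=0$. Replacing $Z$ by $Z\cup W$ shows that a Dirac operator on $W^*$ with limits $P_-$ and $P_+$ has index $n(P_+)-n(P_-)$.

\subsection{Balanced perturbations}
Let $\pi$ be the harmonic projection from the configuration space of $Y$ to $\T(Y)$, and let $f$ be a Morse--Smale function on $\T(Y)$. If the Chern--Simons--Dirac functional is perturbed by $f\circ\pi$, its reducible critical points and trajectories downstairs are those of $f$ \cite[Section 35.1]{KM}. We denote these critical points by $\alpha$, their Morse indices by $|\alpha|$, and the perturbed Dirac operators at them by $P_\alpha$.

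\begin{lem}\label{L:balanced}
For any $n\in\rho+\Z$ there is an admissible perturbation $\fq$, arbitrarily close to the gradient of $f\circ\pi$ on the reducibles, such that $n(P_\alpha)=n$ for all $\alpha$.
\end{lem}

\begin{proof}
Fix $\alpha$, finitely many orthonormal eigenspinors $\Upsilon_i$ of the Dirac operator at $\alpha$, and a bump function $\kappa$ on $\T(Y)$ centered at $\alpha$. The function given in the Coulomb gauge by
\[
(B,\Psi)\longmapsto\kappa(\pi(B))\cdot\sum a_i\,|\langle\Psi,\Upsilon_i\rangle|^2,
\]
cut off where the inner products are large, is a cylinder function in the sense of \cite[Section 11.1]{KM}. Its gradient vanishes on the reducibles, and it moves the chosen eigenvalues at $\alpha$ by arbitrary amounts. We can therefore make each $P_\alpha$ invertible with $n(P_\alpha)=n$. This property survives the small generic perturbation needed for admissibility.
\end{proof}

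Fix such a perturbation, which we call \emph{balanced at level $n$}. Extend it to a perturbation $\fp$ on $W^*$ by cutting it off and adding a small generic term in the collars, so that all moduli spaces are regular \cite[Section 24.4]{KM}.

The critical points upstairs over $\alpha$ are the pairs $(\alpha,i)$ with $i\in\Z$. They are boundary-stable for $i\ge0$ and boundary-unstable for $i<0$. Evaluating the definition of ${\rm gr}^\Q$ in \cite[Section 28.3]{KM} on $Z$ gives
\begin{equation}\label{E:deg}
\deg(\alpha,i)=\begin{cases}|\alpha|+2i-2n,& i\ge0,\\ |\alpha|+2i+1-2n,& i<0.\end{cases}
\end{equation}

\begin{lem}\label{L:degree}
A balanced perturbation has the following properties.
\begin{enumerate}
\item[(a)] Downstairs, a reducible solution on $W^*$ does not raise the Morse index, and a non-constant reducible trajectory lowers it.
\item[(b)] Upstairs, a solution on $W^*$ does not raise the degree, and a non-constant trajectory lowers it. The operators $\bar\p^s_u$ and $\bar m^s_u$ vanish.
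\item[(c)] At a reducible solution on $W^*$ from $\alpha$ to itself, the perturbed Dirac operator $L^2_1\to L^2$ is invertible.
\end{enumerate}
\end{lem}

\begin{proof}
Every reducible solution downstairs has a lift, and the linearized equations at the lift are triangular. Hence the spaces of reducible solutions downstairs are regular. Since $b^+_2(W)=0$ and $b_1(W)=b_1(Y)$, those from $\alpha$ to $\alpha'$ have dimension $|\alpha|-|\alpha'|$, on $W^*$ as on the cylinder. This proves (a).

A moduli space upstairs that is not boundary-obstructed has dimension equal to the drop in degree, which gives (b) for these spaces. A boundary-obstructed solution is reducible, and runs from $(\alpha,i)$ with $i\ge0$ to $(\alpha',i')$ with $i'<0$. By (a) and \eqref{E:deg}, it lowers the degree by at least one. The operators $\bar\p^s_u$ and $\bar m^s_u$ count such solutions with drop $0$ and $-1$ respectively, so they vanish.

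The operator in (c) has index zero. An element of its kernel would give a solution upstairs from a boundary-unstable point over $\alpha$ to a boundary-stable one. Such a solution would raise the degree.
\end{proof}

\subsection{The trace formula}
By Lemma \ref{L:degree}(b), the differential and the cobordism map on $\widecheck C=C^o\oplus C^s$, as defined in \cite[Sections 22.1 and 25.3]{KM}, reduce to
\begin{equation}\label{E:tri}
\widecheck\p=\begin{pmatrix}\p^o_o&0\\ \p^o_s&\bar\p^s_s\end{pmatrix},\qquad
\widecheck m=\begin{pmatrix}m^o_o&0\\ m^o_s&\bar m^s_s\end{pmatrix}.
\end{equation}
Thus $C^s$ is an invariant subcomplex of both $\widecheck C$ and $\bar C$, and $C^o=\widecheck C/C^s$ is finite dimensional. For $g\in G$, let $t_g\in\Z$ be the count of solutions on $W^*$ of weight $g$ from an irreducible critical point $\fa$ to itself, summed over $\fa$ with the signs $(-1)^{\deg\fa+2\rho}$. Only finitely many $t_g$ are non-zero, and the supertrace of $m^o_o$ with coefficients in $\Gamma_\chi$ is $\sum t_g\,\chi(g)$.

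\begin{pro}\label{P:trace}
For one of the homology orientations of $W$,
\[
\Lef_1(W)=n\cdot\str\Phi+\sum_g t_g,\qquad\Lef_\chi(W)=\sum_g t_g\,\chi(g)\quad\text{for }\chi\ne1 .
\]
\end{pro}

\begin{proof}
Filter $C^s\subset\bar C$ by the Morse index. By Lemma \ref{L:degree}(a), both $\bar\p$ and $\bar m$ preserve the filtration. An isolated reducible solution downstairs from $\alpha$ to $\alpha'$ has exactly one lift from $(\alpha,i)$ to $(\alpha',i)$ for each $i$, and the lift has the same sign because the Dirac operator is complex linear. Writing $(\alpha,i)=\alpha\otimes v^i$, we obtain
\[
E^2(C^s)=H_*(\T(Y);\Gamma_\chi)\otimes\C[v]\ \subset\ H_*(\T(Y);\Gamma_\chi)\otimes\C[v,v^{-1}]=E^2(\bar C).
\]
If $\chi\neq1$, the local system on the torus is non-trivial and these groups vanish. Then $\HMto(Y,\s;\Gamma_\chi)=H(C^o)$, and the second formula follows.

Now let $\chi=1$. We first identify the map induced by $\bar m$ on $E^2$. For the perturbation $f\circ\pi$, a reducible solution on $W^*$ is a flat connection on $W$ with a gradient half-line of $f$ attached at each end. Indeed, removing the motion along $\T(Y)$ leaves an abelian instanton of finite energy, which is flat because the intersection form vanishes. Counting these configurations is the Morse theoretic description of $\pm(r_+)_*r_-^{\,!}$, and the remaining small perturbation does not change the map on homology. We choose the homology orientation for which this map is $\Phi\otimes1$.

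By \cite[Theorem 35.1.1]{KM} and its proof, the only further differential in the spectral sequence of $\bar C$ in characteristic zero is $d^3=\pm v\,\iota_\mu$. It follows that $E^4(C^s)=HC_*(Y)$. The map $E^4(C^s)\to E^4(\bar C)$ is injective on the terms with a positive power of $v$, and every later differential lands in such a term. Hence the spectral sequence of $C^s$ also collapses at $E^4$. By \eqref{E:deg}, the series of signed traces of $\bar m^s_s$ on $H(C^s)$ is $q^{-2n}\Lcup(q)$.

The long exact sequence of the pair $(\widecheck C,C^s)$ now shows that $L_1(q)-q^{-2n}\Lcup(q)$ is a finite sum whose value at $q=1$ is $\sum t_g$. In large degrees, $HC_*(Y)$ is the 2-periodic homology of $(\Lambda^*H^1(Y),\iota_\mu)$, so $(1-q^2)\Lcup(q)\to\str\Phi$ as $q\to1$. Since $(q^{-2n}-1)/(1-q^2)\to n$, the first formula follows.
\end{proof}

If $W$ comes from $X$ then $\str\Phi=|G|\ne0$, so the poles of $L_1$ and $\Lcup$ do not cancel for the other homology orientation.

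\begin{cor}\label{C:fourier}
Suppose that $W$ comes from $X$, and put $c_g=t_g+n$. Then
\[
\Lef_\chi(W)=\sum_g c_g\,\chi(g)
\]
for every $\chi$, and this number is real. The numbers $c_g\in\rho+\Z$ do not depend on $n$ or on the perturbation.
\end{cor}

\begin{proof}
The formula restates Proposition \ref{P:trace}, and the independence follows by Fourier inversion. Charge conjugation identifies the Floer groups for $\chi$ and $\bar\chi$, and commutes with $W_*$ up to a sign independent of $\chi$. The sign is positive because $L_1\ne0$. Therefore $\Lef_\chi(W)=\Lef_{\bar\chi}(W)=\overline{\Lef_\chi(W)}$.
\end{proof}

\section{The Dirac operator on a long neck}\label{S:dirac}
Let $W$ come from $X$. Let $W_R\subset W^*$ consist of $W$ and a segment of length $R$ of each end, and let $X_R$ be obtained by gluing its two boundary components. For $z\in S^1$, denote by $D_z$ the Dirac operator on the positive $L^2_1$ spinors on $W_R$ whose outgoing boundary value is $z$ times the incoming one. These are the twists of the Dirac operator of $X_R$ by the flat connections in the trivial line bundle, and they have index zero.

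Call a bounded complex linear operator $V:L^2(W_R;S^+)\to L^2(W_R;S^-)$ \emph{regular} if $D_z+V$ is invertible for all $z\in S^1$. A \emph{chamber} is a path component of the space of regular operators. Gauge transformations of $X_R$ preserve each chamber. Indeed, such a transformation has the form $e^{i\theta}$ on $W_R$, with the two boundary values of $\theta$ differing by a constant, and conjugation by $e^{is\theta}$ for $0\le s\le1$ gives a path of regular operators.

Call an operator $D^++V$ on $W^*$ \emph{cylindrical} if $V$ is bounded on $L^2$ and, up to an operator supported in a compact set, $D^++V$ equals $\p_t+P$ on both ends, with the same invertible self-adjoint $P$. For large $R$, the operator $V$ restricts to an operator $V_R$ on $W_R$. Parts (a) and (c) of the next lemma are versions of results in \cite[Sections 6 and 7]{LRS1}.

\begin{lem}\label{L:linear}
Let $D^++V$ and $D^++V'$ be invertible cylindrical operators with limits $P$ and $P'$. The following hold for all sufficiently large $R$.
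\begin{enumerate}
\item[(a)] The operator $V_R$ is regular, and $\|(D_z+V_R)^{-1}\|\le C\,\|(D^++V)^{-1}\|$ for a universal constant $C$.
\item[(b)] If $n(P)=n(P')$ then $V_R$ and $V'_R$ lie in the same chamber.
\item[(c)] If $V$ is Clifford multiplication by an imaginary 1-form $\beta$ then $w(X_R,\beta)=n(P)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Extend a spinor on $W_R$ by zero and apply $(D^++V)^{-1}$. Multiply the result by a cut-off function equal to one on $W_R$ and supported in $W_{3R/2}$, and wrap the two overhanging pieces around the neck with the factors $z^{\pm1}$. This defines a right inverse to $D_z+V_R$ up to an error of norm $O(1/R)$, which comes from the derivative of the cut-off function. Since the index is zero, (a) follows.

(b) We first join $P$ to $P'$ through invertible self-adjoint operators. Let $P_s$ be the linear path between them. Let $\mathcal U_s$ be the set of invertible self-adjoint operators that have $n=n(P)$ and are obtained by modifying $P_s$ on a finite dimensional spectral subspace. This set is non-empty, and it is connected because the invertible Hermitian matrices of a given size and signature form a connected set. By the continuity of spectral projections, the component of the space of invertible operators that contains $\mathcal U_s$ is locally constant in $s$. It therefore contains both $P$ and $P'$.

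We obtain a path of cylindrical Fredholm operators of index zero from $D^++V$ to $D^++V'$. Singular complex matrices have real codimension two, so we can make all of these operators invertible, keeping the endpoints fixed, by adding compactly supported operators of finite rank. Now apply (a) uniformly along the path.

(c) Enlarge the domain and the target of the operator $D_P^+$ on $Z$ by finite dimensional spaces so as to make it invertible, using compactly supported terms. Patch its inverse with copies of $(D^++\beta)^{-1}$ along $Z\cup W_R\cup W_R\cup\cdots$, as in (a). Each point meets at most two patches, so the error again has norm $O(1/R)$. The same construction applies to the adjoint. Hence the enlarged end-periodic operator is invertible, and the original one has the same index as $D^+_P$.
\end{proof}

\section{Counting monopoles on the closed manifold}\label{S:count}
Choose an imaginary 1-form $\gamma$ on $Y$ such that $D_Y+\gamma$ is invertible, and put $n=n(D_Y+\gamma)$. Extend $\gamma$ from the ends of $W^*$ to a form $\beta$ such that $D^++\beta$ is invertible. A generic extension has this property, by unique continuation and the vanishing of the index. Let $\fq$ be balanced at level $n$. The perturbation $\fp$ on $W^*$ then defines perturbed Seiberg--Witten equations on $X_R$, whose moduli space upstairs we denote by $\M(X_R,\fp)$.

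\subsection{Stretching the neck}
Consider a sequence of solutions downstairs on $X_R$ with $R\to\infty$. The topological energy of $X_R$ is zero, and the perturbation on the neck is the gradient of a gauge invariant function, so the perturbed energy is bounded. As in \cite[Section 26.1]{KM} and \cite[Section 8]{LRS1}, a subsequence converges to a \emph{broken loop}: a solution on $W^*$, together with a possibly empty chain of trajectories leading from its outgoing limit back to its incoming limit.

\begin{lem}\label{L:reducible}
Suppose that all pieces of the broken loop are reducible. Then, for large $R$, the solutions in the sequence are reducible, and their perturbed Dirac operators are regular and lie in the chamber of $\beta$.
\end{lem}

\begin{proof}
By Lemma \ref{L:degree}(a), the loop consists of a single solution $(A,0)$ on $W^*$, from some $\alpha$ to itself. Its weight is zero, so we may assume that its two limits are equal. Its perturbed Dirac operator is invertible by Lemma \ref{L:degree}(c). Cutting off the exponentially small tails, we approximate this operator as closely as we like by a cylindrical operator $D^++V$ with limit $P_\alpha$, keeping the norm of the inverse bounded.

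The solutions $(A_R,\Psi_R)$ in the sequence decay exponentially towards the non-degenerate critical point $\alpha$ along the neck. After a gauge transformation and a twist by some $z\in S^1$, they are therefore uniformly close to $(A,0)$ in $L^2_k$, on $W$ and on each unit segment of the neck. It follows that the perturbed Dirac operator at $(A_R,0)$ is close to $D_z+V_R$ in norm.

The spinor component $\fp^1$ of the perturbation vanishes on the reducibles, so
\[
\fp^1(A_R,\Psi_R)=\int_0^1\mathcal D_{(A_R,\,r\Psi_R)}\,\fp^1(0,\Psi_R)\,dr .
\]
The derivative of a tame perturbation is continuous as a family of operators on $L^2$ \cite[Definition 10.5.1]{KM}. Thus $\Psi_R$ lies in the kernel of a real linear operator that is also close to $D_z+V_R$. By Lemma \ref{L:linear}(a), we have $\Psi_R=0$, and the perturbed Dirac operator of $A_R$ lies in the chamber of $V_R$. Since $n(P_\alpha)=n$, this is the chamber of $\beta$ by Lemma \ref{L:linear}(b).
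\end{proof}

\begin{pro}\label{P:count}
For large $R$, the moduli space $\M(X_R,\fp)$ is regular and contains no reducibles, and $\#\M(X_R,\fp)=\pm\,t_0$.
\end{pro}

\begin{proof}
By Lemma \ref{L:reducible}, the Dirac operators at all reducible solutions downstairs are invertible for large $R$, so there are no reducibles upstairs. By the same lemma, the limit of a sequence of irreducible solutions has an irreducible piece.

We lift this limit upstairs. Let $\Lambda(t)=-\frac{d}{dt}\log\|\Psi(t)\|_{L^2(Y)}$ on the neck. Its positive variation is bounded independently of $R$ \cite[Section 16.3]{KM}. If the piece on $W^*$ is irreducible, then $\Lambda$ is bounded at both ends of the neck. Otherwise $\Lambda$ is bounded on some slice of the neck. It is then bounded above where the neck enters $W$, and bounded below where the neck leaves $W$. These bounds give convergence upstairs on $W$ \cite[Section 24.5]{KM}, so $\Lambda$ is again bounded at both ends. In either case the total variation of $\Lambda$ is bounded, and a subsequence converges to a broken loop upstairs, as in \cite[Sections 16.4 and 26.1]{KM}.

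The total drop in degree around the loop is zero. By Lemma \ref{L:degree}(b), the loop consists of a single solution on $W^*$, from some $\fa$ to itself. This solution is irreducible and has weight zero. An irreducible solution can neither start at a boundary-stable point nor end at a boundary-unstable one, so $\fa$ is irreducible.

It remains to glue a regular solution to itself along a non-degenerate irreducible critical point. This is the gluing theorem of \cite{F2} and \cite[Section 9]{LRS1}, in which $b_1(Y)$ plays no role. For large $R$ it gives exactly one solution on $X_R$ near each loop. This solution is regular, and its sign differs from that of the solution on $W^*$ by $(-1)^{\deg\fa+2\rho}$ and an overall sign.
\end{proof}

\subsection{Wall crossing}
After a small change of $\beta$ on $X_R$, which affects neither its chamber nor $w(X_R,\beta)$, we may assume that $\M(X_R,\beta)$ is regular.

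\begin{pro}\label{P:wall}
For large $R$, we have $\#\M(X_R,\beta)=\#\M(X_R,\fp)$.
\end{pro}

\begin{proof}
Use the perturbations $s\,\fp+d^+\beta_s$ for $0\le s\le 1$, where $\beta_s$ is a generic path from $\beta$ to $0$. Every self-dual form on $X_R$ lies in the image of $d^+$, and compactness and unique continuation hold for tame perturbations \cite[Sections 10.7 and 10.8]{KM}. As in \cite[Section 2.3]{MRS}, the parametrized moduli space upstairs is therefore a compact oriented 1-manifold. The two counts differ by the signed number of its reducible points.

The reducible solutions downstairs form a compact oriented surface $S$, and the reducible points upstairs are the zeros of the determinant of the perturbed Dirac operator over $S$. The circle of flat connections in the trivial line bundle acts freely on $S$ by twisting, because $\fp$ is defined slice by slice and is gauge equivariant. Hence each component of $S$ is an annulus or a torus. Cut each torus along an orbit that contains no zeros.

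Over each of the resulting annuli, the Dirac operators have the form $D_z+V_r$ with $0\le r\le1$. The operators $V_0$ and $V_1$ lie in the same chamber. For the original annuli this follows from Lemma \ref{L:reducible}, and for the cut tori from gauge invariance. We can thus close up the path $V_r$ through regular operators, which adds no zeros. The signed number of zeros is now the first Chern number of the determinant line bundle over a torus. It vanishes because the loop $V_r$ contracts in the vector space of bounded operators.
\end{proof}

\section{Proof of Theorem \ref{T:A}}\label{S:proof}
By Corollary \ref{C:fourier}, the right hand side of the formula in Theorem \ref{T:A} is $c_0=t_0+n$. Lemma \ref{L:linear}(c) and Propositions \ref{P:count} and \ref{P:wall} give
\[
\lsw(X)=\varepsilon\,t_0-n=\varepsilon\,c_0-(1+\varepsilon)\,n,
\]
where the sign $\varepsilon=\pm1$ may a priori depend on our choices. Neither $\lsw(X)$ nor $c_0$ depends on them.

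The number $n=n(D_Y+\gamma)$ takes more than one value as $\gamma$ varies. Indeed, if $\int_Y\gamma\wedge d\gamma\ne0$, the spectral flow from $D_Y$ to $D_Y+r\gamma$ grows quadratically in $r$, by Taubes \cite{T}. Carry out the construction for two different values of $n$. We cannot have $\varepsilon=1$ both times, since $\lsw(X)$ would then equal $c_0-2n$ for both values. So $\varepsilon=-1$ at least once, and $\lsw(X)=-c_0$. \qed

\section{Cobordisms from the 3-torus to itself}\label{S:torus}
The Lie group spin structure on $T^3$ has $\rho=1$, and the other seven have $\rho=0$. In particular, the numbers $n$ and $c_g$ are integers when $Y=T^3$. We will use the following calculation of Kronheimer and Mrowka \cite[Sections 3.10 and 37]{KM}.
\begin{itemize}
\item The Floer homology of $T^3$ is supported in the torsion spin$^c$ structure.
\item In our grading, $\HMto_k(T^3)=0$ for $k\le0$, and the map $\HMbar_k(T^3)\to\HMto_k(T^3)$ is an isomorphism for $k\ge1$.
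\item The space $\HMto(T^3;\Gamma_\chi)$ is one-dimensional for $\chi\ne1$.
\end{itemize}
The last statement is made in \cite{KM} for positive real characters. Their complex has only reducible generators, and the calculation is the same for any $\chi$ with $H_*(\T(T^3);\Gamma_\chi)=0$.

\begin{lem}\label{L:torus}
If $X$ has cross-section $T^3$ then
\[
\Lef_1(W)=-\det(i_-)\cdot\sign\det(i_--i_+),
\]
where the maps $i_\pm:H_1(T^3)\to H_1(W)/{\rm Torsion}$ are written in any integral bases.
\end{lem}

\begin{proof}
The map $\iota_\mu$ sends $\Lambda^3$ isomorphically onto $\Lambda^0$. Hence $HC_0=\Lambda^0$, while for $k\ge1$ the space $HC_k$ is $\Lambda^1$ if $k$ is odd and $\Lambda^2$ if $k$ is even. The spectral sequence in the proof of Proposition \ref{P:trace} identifies $\HMbar_k$ with $\Lambda^1$ or $\Lambda^2$ by the same rule, and $W_*$ with $\Phi$. Therefore $L_1(q)-\Lcup(q)=-\tr(\Phi\mid\Lambda^0)$. This trace is the degree of $r_-$, for the orientations in which $r_--r_+$ has positive degree.
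\end{proof}

Note that the right hand side does not involve the orientation of $X$.

\begin{lem}\label{L:unit}
Let $\chi\neq1$ be a character of finite order of $H^1(T^3;\Z)$. If $\tau\in SL(3,\Z)$ fixes $\chi$, then its mapping cylinder acts on $\HMto(T^3;\Gamma_\chi)$ by a root of unity.
\end{lem}

\begin{proof}
The mapping cylinder acts by a non-zero scalar. This scalar is well defined up to sign and up to the values of $\chi$, which account for the choice of an isomorphism of spin$^c$ structures. By the composition law, we obtain a homomorphism from the stabilizer of $\chi$ to a quotient of $\C^*$ by a finite group. The stabilizer has finite index in $SL(3,\Z)$, so its abelianization is finite \cite{K}.
\end{proof}

We now construct our examples. Let $L\subset S^3$ be an oriented two-component link with linking number $\ell$, exterior $N$, meridians $m_1,m_2$, and longitudes $l_1,l_2$. Put $W_L=S^1\times N$, and write $e$ for the class of the circle factor. Give $H_1(T^3)$ the basis $(e,m,l)$. Identify $T^3$ with the incoming end of $W_L$ by sending this basis to $(e,m_1,l_1)$, and with the outgoing end by sending it to $(e,m_2,-l_2)$.

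For an odd integer $p\ge1$, let $X(L,p)$ be obtained by gluing the outgoing end of $W_L$ to the incoming one by the map $\phi\in SL(3,\Z)$ with
\[
\phi(e)=m,\qquad\phi(m)=-e,\qquad\phi(l)=l+pm .
\]
Take the outgoing end as the cross-section. In the basis $(e,m_1,m_2)$ of $H_1(W)$,
\begin{equation}\label{E:matrices}
i_-=\begin{pmatrix}0&-1&0\\1&0&p\\0&0&\ell\end{pmatrix},\qquad
i_+=\begin{pmatrix}1&0&0\\0&0&-\ell\\0&1&0\end{pmatrix},
\end{equation}
and therefore
\begin{equation}\label{E:alex}
\det(i_--q\,i_+)=\ell-p\,q^2-\ell\, q^3 .
\end{equation}
Setting $q=1$, we see that $H_1(X(L,p))$ is the sum of $\Z$ and a group of order $p$. The Euler characteristic is zero, so $X(L,p)$ is a $\Z/2$ homology $S^1\times S^3$, and an integral one if $p=1$. It is spin, and its two spin structures define the same spin$^c$ structure and the same invariant $\lsw$.

If $\ell=0$ then $l$ is null-homologous in $W_L$ from either end. For any $x\in\C^*$, the formula $\chi_x(y)=x^{y(l)}$ then defines a character of the group $G$ of the cobordism $W_L$. We give $W_L$ a product spin structure coming from $S^3$, which agrees on the two ends.

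\begin{lem}\label{L:whitehead}
Let $L$ be the Whitehead link. There is an integer $c$ such that $\Lef_{\chi_x}(W_L)=\pm\,x^c\,(x-2+x^{-1})$ for all $x\in\C^*$ other than $1$.
\end{lem}

\begin{proof}
By Proposition \ref{P:trace}, the left hand side is a Laurent polynomial in $x$. It therefore suffices to prove the formula for real $x>1$, with some real constant $c$.

Let $E$ be the exterior of a regular fiber in the rational elliptic surface. Cap off both ends of $W_L$ with copies of $E$, so that $l$ bounds a section. The result is the link surgery manifold $E(1)_L$ of Fintushel and Stern. By \cite[Section 3]{FS}, its Seiberg--Witten series is the Alexander polynomial
\[
\Delta_L(t_1,t_2)=\pm\,(t_1^{1/2}-t_1^{-1/2})(t_2^{1/2}-t_2^{-1/2}),
\]
where $t_j=\exp(2[F_j])$ and $F_j$ is the fiber in the $j$-th copy of $E$. Gluing the two copies of $E$ directly gives the K3 surface, whose series is $\pm1$.

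The local system $\Gamma_{\chi_x}$ is isomorphic to the system $\Gamma_\eta$ of \cite[Section 3.7]{KM} with $\eta=\frac12\log x\cdot l$. Extend $\eta$ over the caps using the sections, and over $W_L$ using a Seifert surface in $N$ for each component. The resulting cobordism map of $W_L$ differs from ours by a factor $x^c$, where $c$ accounts for the normalization of the weights. It acts on a one-dimensional space. By the pairing formula \cite[Section 3.9]{KM}, it is thus multiplication by the ratio of the two Seiberg--Witten series, evaluated on the resulting 2-cycles. The cycle in $E(1)_L$ meets each $F_j$ in $\pm\frac12\log x$, so the ratio is $\pm\Delta_L(x^{\pm1},x^{\pm1})=\pm(x-2+x^{-1})$.
\end{proof}

\section{Applications}\label{S:apps}

\subsection{Orientation reversal}

\begin{proof}[Proof of Theorem \ref{T:B}]
The invariants $\lsw(X)$ and $\lsw(-X)$ reduce modulo 2 to $\rho$ and $-\rho$ \cite[Theorem A]{MRS}. Hence $a+b$ is even.

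Conversely, let $L$ have linking number $\ell=-(a+b)/2$, and put $X_1=X(L,1)$. By Theorem \ref{T:A}, Lemma \ref{L:torus}, and formulas \eqref{E:matrices} and \eqref{E:alex},
\[
\lsw(X_1)=\lsw(-X_1)=-\ell=(a+b)/2 .
\]
Let $X_2=S^1\times\Sigma$, where $\Sigma$ is an integral homology sphere with Casson invariant $(b-a)/2$. Then $\lsw(\pm X_2)=\pm(a-b)/2$. Let $X$ be the fiber sum of $X_1$ and $X_2$ along circles generating the first homology, chosen compatibly with the homology orientations. Ma \cite[Theorem 1.2]{Ma2} proved that $\lsw$ is additive under this operation, so $\lsw(X)=a$ and $\lsw(-X)=b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:C}]
Let $L$ be the Whitehead link and $X=X(L,p)$. The manifold $X$ is aspherical because $N$ is aspherical with incompressible boundary. The module $H_1(\tilde X;\Q)$ is presented by the matrix $i_--q\,i_+$, whose determinant $-pq^2$ is a unit, so it vanishes. By Poincar\'e duality and the vanishing of the Euler characteristic, $H_*(\tilde X;\Q)$ is finite dimensional. Milnor duality for infinite cyclic covers now gives $H_*(\tilde X;\Q)=H_*(S^3;\Q)$.

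The Whitehead link is strongly invertible. The product of its strong inversion with a reflection of $S^1$ reverses the orientation of $W_L$, and acts on each end by $-1$ in suitable linear coordinates. It commutes with $\phi$, and hence descends to an orientation reversing involution of $X$ that preserves the homology orientation. Therefore $\lsw(-X)=\lsw(X)$.

By \eqref{E:matrices}, evaluation on $l$ identifies $G$ with $\Z/p$. Its characters are the $\chi_\zeta$ with $\zeta^p=1$, and all of them are fixed by $\phi$. Lemma \ref{L:torus} gives $\Lef_1(W)=0$. The cobordism $W$ is the composition of the mapping cylinder of $\phi$ with $W_L$. Since $W_L$ has only one torsion spin$^c$ structure, the choice of its spin structure affects its map only by a power of $\zeta$. Lemmas \ref{L:unit} and \ref{L:whitehead} therefore give
\[
|\Lef_{\chi_\zeta}(W)|=2-\zeta-\zeta^{-1}\qquad\text{for }\zeta\ne1 .
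\]
By Corollary \ref{C:fourier}, the numbers $\Lef_{\chi_\zeta}(W)$ with $\zeta\neq1$ are real and Galois conjugate to each other. They thus equal $\pm(2-\zeta-\zeta^{-1})$ with a common sign, and Theorem \ref{T:A} yields
\[
\lsw(X)=\pm\,\frac1p\,\sum_{\zeta^p=1}\,(2-\zeta-\zeta^{-1})=\pm2 .\qedhere
\]
\end{proof}

\subsection{Torus bundles}

\begin{proof}[Proof of Theorem \ref{T:D}]
Here $i_-=1$ and $i_+=\tau$. By Lemmas \ref{L:torus} and \ref{L:unit}, we have $\Lef_1(W)=-\sign\det(1-\tau)$ and $|\Lef_\chi(W)|=1$ for all $\chi$. Parseval's identity gives $\sum c_g^2=1$. The $c_g$ are integers, so exactly one of them is non-zero, and it equals $\Lef_1(W)$. Hence $\lsw(X)=-c_0$ is either $0$ or $\sign\det(1-\tau)$. The congruence $\lsw(X)\equiv\rho\pmod2$, see \cite[Section 2.1]{LRS1}, decides between the two.
\end{proof}

\subsection{The Fr{\o}yshov invariant}\label{S:h}
Let $X$ satisfy \eqref{E:zz}, and use $i_-^*-i_+^*$ to identify $H^1(W;\Z)$ with $H^1(Y;\Z)$. Then $i_-^*=1-\Pi$ and $i_+^*=-\Pi$ for some endomorphism $\Pi$. Since $H_1(\tilde X;\Q)=0$, we have $\det(1-\Pi+q\Pi)=q^j$ for some $j$. Hence $H^1(Y;\Z)=H'\oplus H''$, where $\Pi$ is nilpotent on $H'$, the map $1-\Pi$ is nilpotent on $H''$, and $H''$ has rank $j$.

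It follows that $\Phi$ has a single non-zero eigenvalue. This eigenvalue is $(-1)^j$, and its generalized eigenspace is the line $\Lambda^jH''$. By the proof of Proposition \ref{P:trace}, the largest summand of $\HMbar(Y,\s)$ on which $W_*$ is invertible is then a single tower $\C[U,U^{-1}]$, with signed trace $+1$ in each of its degrees. We define $h$ by requiring that the image of this tower in $\HMto(Y,\s)$ have lowest degree $j-2h$.

\begin{proof}[Proof of Theorem \ref{T:E}]
If $b_1(Y)=0$, this is the usual definition of $h(Y,\s)$. In general, $\Lcup(q)=q^j/(1-q^2)$, while $L_1(q)$ is the sum of $q^{j-2h}/(1-q^2)$ and the series of signed traces on $\HMred=\coker(\HMbar\to\HMto)$. The formula now follows from Theorem \ref{T:A}.

It remains to show that the Lefschetz number on $\HMred$ is independent of $Y$. The classes in $H'$ extend over one side of $Y$ in $\tilde X$, and those in $H''$ extend over the other side. Hence spin$^c$ structures glue uniquely along $Y$, and the composition law for cobordisms inside $\tilde X$ has a single term.

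Let $Y'$ be another cross-section, with cobordism $W'$. For every large $r$, the $r$-fold composite of $W$ contains a lift of $Y'$, and this gives factorizations $W_*^r=\pm B_*A_*$ and $(W'_*)^r=\pm A_*B_*$. Thus $A_*$ identifies the summands on which $W_*^r$ and $(W'_*)^r$ are invertible, in both $\HMbar$ and $\HMred$, and it preserves signed traces up to an overall sign. For odd $r$ this sign is positive, as one sees on the tower. The Lefschetz numbers of $W^r_*$ and $(W'_*)^r$ on $\HMred$ therefore agree for all large odd $r$. Both are linear combinations of $r$-th powers of non-zero numbers, so they also agree for $r=1$.
\end{proof}

\end{document}
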